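# Interaction-Driven Localization of Lattice Fermions at Subexponential Long-Range Coupling and Exponentially Weak Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that strong long-range interactions localize almost all eigenstates of a half-filled fermion ring, even when the disorder is exponentially weak. For every power-law exponent, an interaction strength $U\ge\exp(C\sqrt L\ln^2L)$ and a random potential of amplitude at least $e^{-L}$ make almost every eigenstate close to a single Fock state. The mean inverse participation ratio (IPR) then tends to one, although the mean level spacing at this threshold is exponentially smaller than the hopping. For quasiperiodic or vanishing potentials, typical Fock states at comparable couplings stay frozen far beyond the Heisenberg time. Conversely, the mean IPR stays bounded away from one at any fixed $U$ and disorder. For nearest-neighbor interactions this ceiling is independent of $U$.

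*Introduction.*—Many-body localization (MBL) is usually attributed to strong disorder. Vu, Huang, Li, and Das Sarma [1] proposed that a strong long-range (LR) interaction can take over this role, so that any nonzero disorder localizes the spectrum. Their evidence is exact diagonalization for $L\le16$, together with a perturbative argument that sends $U\to\infty$ at fixed $L$. Numerical studies of clean polar and Coulomb lattice gases have found related freezing [2–4]. Ref. [4] attributes it to the effective disorder generated by the particles themselves.

The rigorous results closest to this problem concern other mechanisms. Following Imbrie [5], MBL has been proved for strongly disordered short-range (SR) chains under an assumption on level statistics [6,7], and without that assumption for a weak-link model [7]. Effective disorder from the configuration is known to give asymptotically slow transport in Bose–Hubbard-type models [8]. Yin, Nandkishore, and Lucas [9] proved eigenstate localization at low energy density in models built on error-correcting codes. We borrow their strategy of combining exponentially small tunneling with very weak random fields. Their tunneling is suppressed by extensive energy barriers, whereas we treat typical states at infinite temperature.

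The difficulty in the model of Ref. [1] is that the interaction energies are deterministic and densely spaced. Translates are not the only degenerate configurations: mirror images are degenerate too, and can be one hop apart. Near-degeneracies must also be controlled as $L$ grows.

In this work we supply that control and obtain an explicit, subexponential localization threshold. To our knowledge, this is the first proof of interaction-driven eigenstate localization in this model with such a threshold. It uses no assumption on level statistics. Our coupling does grow with $L$, and we prove that some growth is necessary for the IPR to reach one. Complete proofs are in the Supplemental Material below.

*Model.*—Consider $L/2$ spinless fermions on a ring of $L$ sites, with

$$
H=H_{\rm hop}+\sum_iV_in_i+UD,\qquad H_{\rm hop}=\sum_i(c_i^\dagger c_{i+1}+{\rm h.c.}).\tag{1}
$$

The LR interaction is that of Ref. [1], with any fixed exponent $\kappa>0$:

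$$
D=\frac12\sum_{i\ne j}w(i-j)n_in_j,\qquad w(r)=\Big(\frac L\pi\Big|\sin\frac{\pi r}L\Big|\Big)^{-\kappa}.\tag{2}
$$

The SR interaction is $D=\sum_in_in_{i+1}$. We take $U\ge0$ and write $V_*=\max_i|V_i|$ and $\ell=\ln L$. Throughout, $L$ is even and larger than a constant depending only on $\kappa$.

With $Z_i=2n_i-1$, the scaled IPR of Ref. [1] at half filling equals

$$
\mathcal I^{(\lambda)}=\frac1L\sum_i\langle\psi_\lambda|Z_i|\psi_\lambda\rangle^2 .\tag{3}
$$

The mean IPR $\langle\mathcal I\rangle$ is its average over an orthonormal eigenbasis of dimension $d=\binom L{L/2}$.

Fock states are labeled by configurations $\sigma\in\{0,1\}^L$. The *distance* from $\sigma$ to $x$ is the number of particles of $x$ on sites that are empty in $\sigma$. One hop changes it by at most one.

*Localization threshold.*—Our main result concerns exact eigenstates.

**Theorem 1.** Take the LR interaction. Let $V_i=V_i^0+\omega_i$, where $V^0$ is any deterministic potential and the $\omega_i$ are independent and uniform on $[-V,V]$. Suppose that

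$$
\ln U\ge C\sqrt L\,\ell^2,\qquad V\ge e^{-L},\qquad \max_i|V_i^0|+V\le\sqrt U,
$$

with $C=8\times10^4(\kappa+3)^2$. Then the expected fraction of eigenstates having squared overlap at least $1-9/U$ with a single Fock state is at least $1-2e^{-L^{1/5}}$. Moreover,

$$
\mathbb E\langle\mathcal I\rangle\ge1-3e^{-L^{1/5}}.\tag{4}
$$

This covers the Anderson model at every fixed $V>0$, and the Aubry-André (AA) model with exponentially weak added noise. Some breaking of translation symmetry is needed, since momentum eigenstates have $\mathcal I^{(\lambda)}=0$.

At the threshold, the spectrum has width $O(UL^2)$ and contains $d$ levels. The mean spacing is therefore $2^{-L+o(L)}$, exponentially below the hopping.

For dynamics, no randomness is required and much smaller couplings suffice.

**Theorem 2.** There is $c=c(\kappa)>0$ with the following property. Take the LR interaction with $\ln U\ge\ell^5$, and any potential with $V_*\le\sqrt U$. Put

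$$
K=c\min\{\ln U/\ell^4,\ \sqrt L/\ell^2\}.
$$

All but a fraction $L^{-K}+e^{-L^{1/5}}$ of the Fock states satisfy

$$
|\langle\sigma|e^{-iHt}|\sigma\rangle|^2\ge1-16/U\qquad\text{for all }|t|\le U^K.\tag{5}
$$

Theorem 2 includes the pure AA model and the clean ring. When $\ln U=A\sqrt L\,\ell^2$ with $A\ge1$, the freezing lasts at least until $e^{cAL}$. For large $A$ this exceeds any prescribed power of $d$.

*Absence of resonances for LR interactions.*—Both theorems rest on a property of the classical energy $D(\sigma)$. Let $q$ be an integer and set

$$
\frac{\ell^4}{13}\le q\le\sqrt L\,\ell,\qquad c_1=\frac1{50(\kappa+3)^2},\qquad k=\Big\lfloor\frac{c_1q}{150\,\ell^3}\Big\rfloor .\tag{6}
$$

Call $\sigma$ *isolated* if $|D(x)-D(\sigma)|>L^{-3q}$ for every configuration $x\ne\sigma$ within distance $k$.

**Proposition.** The fraction of half-filled configurations that are not isolated is at most $L^{-k}+e^{-L^{1/5}}$.

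The energy of a given rearrangement is a sum over the spectator particles, and we must show that it is very rarely small. The proof has two ingredients. First, the potential of integer charges, sampled at $q$ adjacent sites, reveals the presence of charges as far away as $q^2/\ell^2$. Second, a correlation inequality shows that if one sum were often small, then $q$ shifted sums would often be small together. The first fact forbids this.

An isolated Fock state can be dressed through $k$ orders of hopping without meeting a resonance. The remaining leakage is at most $LU^{-k/2}$. With $k\sim\sqrt L/\ell^2$ and $U$ as in Theorem 1, it falls below the many-body level spacing. The weak random potential then detunes the state from all other levels.

*Fixed coupling and SR interactions.*—The next result shows that both the growth of $U$ and the range of the interaction matter.

**Theorem 3.** For every potential, every $U\ge0$, and every eigenbasis,

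$$
1-\langle\mathcal I\rangle\ge
\begin{cases}
[\,6+2V_*+(\pi/2)^\kappa U\,]^{-2}&\text{(LR)},\\
(25+5V_*)^{-2}&\text{(SR)}.
\end{cases}\tag{7}
$$

Ref. [1] identified a regime at fixed large $U$ where $\langle\mathcal I\rangle/(1-\langle\mathcal I\rangle)\propto L^\alpha$ with an effective exponent $\alpha>0$. By Eq. (7) this ratio is bounded in $L$, so the observed growth is a finite-size crossover.

The SR bound comes from the mobile domain-wall pairs of Refs. [1,10]. At any fixed $V>0$, Eqs. (4) and (7) separate the two interaction ranges. Along the same sequence of couplings, the LR mean IPR tends to one and the SR mean IPR does not.

*Conclusion.*—We have proved that power-law interactions of subexponential strength localize almost all eigenstates under exponentially weak disorder. The constants are not optimized, and the theorems are asymptotic. They do not locate the crossover at numerically accessible sizes.

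We have not proved eigenstate localization for a noiseless AA potential, nor decided whether an MBL phase with $0<\langle\mathcal I\rangle<1$ exists at fixed $U$. The true threshold may be much lower than ours. A counting argument (Sec. I D) shows that the resonance-free distance we obtain is optimal up to logarithms, so going substantially lower calls for a treatment of resonant clusters.

---

# Supplemental Material

Section I proves the Proposition, Sec. II proves Theorems 1 and 2, and Sec. III proves Theorem 3.

## I. Classical energy differences

Fix $q$ and $k$ as in Eq. (6), and put $J=\lfloor c_1q^2/\ell^2\rfloor$ and $\epsilon=L^{-3q}$. For large $L$,

$$
k\ge3,\qquad 72\,kq\ell\le J\le L/450.\tag{S1}
$$

We label sites by $-L/2<j\le L/2$ and set $w(0)=0$.

### A. Detecting charges from their potential

The last step of the following proof adapts the Chebyshev method of Borwein, Erdélyi, and Kós [11].

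**Lemma 1.** Let $\zeta_j$ be integers with $|\zeta_j|\le L$. Suppose that $\zeta_j=0$ for $|j|\le20q$, and that $\zeta_j\ne0$ for some $|j|\le J$. Then

$$
\max_{1\le s\le q}\Big|\sum_j\zeta_jw(j-s)\Big|\ge L^{-2q}.
$$

*Proof.* Let $j_0$ be the smallest $|j|$ with $\zeta_j\ne0$. With $\theta_j=\pi j/L$, define

$$
a_j=\zeta_jw(j),\qquad y_j=\frac{\cot\theta_j}{\cot\theta_{j_0}},\qquad \tau_s=\tan\theta_s\cot\theta_{j_0}.
$$

All sums over $j$ run over the support of $\zeta$. There $w(j)\le1$, so $\sum_j|a_j|\le L^2$.

Since $\theta\cot\theta$ decreases on $(0,\pi/2]$, we have $|y_j|\le j_0/|j|\le1$ and $0<\tau_s\le s/j_0\le1/20$. The points $\tau_s$ are at least $\pi/L$ apart, because $\cot\theta_{j_0}\ge1$.

The identity $\sin(\theta_j-\theta_s)=\sin\theta_j\cos\theta_s(1-\tau_sy_j)$ gives

$$
\sum_j\zeta_jw(j-s)=\frac{G(\tau_s)}{\cos^\kappa\theta_s},\qquad G(\tau)=\sum_ja_j(1-\tau y_j)^{-\kappa}.
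$$

The function $G$ is analytic in the unit disk, and $|G|\le2^\kappa L^2$ on $|\tau|\le1/2$.

Suppose the lemma fails. Then $|G(\tau_s)|<L^{-2q}$ for all $s$. For $|\tau|=1/10$, Hermite's interpolation formula reads

$$
G(\tau)=\sum_sG(\tau_s)\prod_{s'\ne s}\frac{\tau-\tau_{s'}}{\tau_s-\tau_{s'}}+\oint_{|z|=1/2}\frac{dz}{2\pi i}\,\frac{G(z)}{z-\tau}\prod_s\frac{\tau-\tau_s}{z-\tau_s}.
$$

The sum is bounded by $qL^{q-1}L^{-2q}\le L^{-q}$. Each factor in the last product has modulus at most $1/3$, so the integral is bounded by $\frac54\,2^\kappa L^2\,3^{-q}$. Hence $|G|\le2^{\kappa+1}L^2\,3^{-q}$ on $|\tau|=1/10$.

The $m$th Taylor coefficient of $G$ is $\binom{\kappa+m-1}{m}\sum_ja_jy_j^m$. The binomial factor is at least $\min(1,\kappa)/L$ for $0\le m\le q$. Cauchy's estimate therefore gives

$$
\Big|\sum_ja_jy_j^m\Big|\le C_\kappa L^3\,10^m\,3^{-q},\qquad 0\le m\le q,\tag{S2}
$$

where $C_\kappa$ depends only on $\kappa$.

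Changing the sign of every $y_j$ if necessary, we may assume that one site of the support has $y_j=1$. Its weight satisfies $|a_j|\ge w(j_0)\ge L^{-\kappa}$. All other $y_j$ lie in $[-1,1-\delta]$, where $\delta=1/(j_0+1)$ satisfies $1/(2J)\le\delta\le1/20$.

Let $p=\lfloor q/4\rfloor$ and $R(y)=T_p(y+\delta)$, with $T_p$ the Chebyshev polynomial. Then $|R|\le1$ on $[-1,1-\delta]$. Since $p\sqrt\delta\ge q/(5\sqrt{2J})\ge(\kappa+3)\ell$,

$$
R(1)\ge\tfrac12(1+\sqrt{2\delta})^p\ge\tfrac12e^{p\sqrt\delta}\ge\tfrac12L^{\kappa+3}.
$$

It follows that $|\sum_ja_jR(y_j)|\ge L^3/2-L^2$.

On the other hand, the absolute values of the coefficients of $R$ sum to at most $[(1+\sqrt2)(1+\delta)]^p\le3^p$. Equation (S2) then yields

$$
\Big|\sum_ja_jR(y_j)\Big|\le C_\kappa L^3(30/81)^{q/4}<1,
$$

a contradiction. ∎

### B. From one random sum to many

The next lemma uses the Fourier method of Halász [12]. It is analogous to the positive correlation of sublattices under a Gaussian measure [13]. The small-scale distribution of the particular sum $\sum\pm1/n$ was studied in Refs. [14,15]. We need an upper bound that applies to many different sums at once.

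**Lemma 2.** Let $(f_j)$ be a finite family of real numbers, and let the $\sigma_j$ be independent fair bits. Let $M$ be a matrix with $q$ rows, each of which lists values of $f$ at distinct indices. Let $\eta$ have independent entries equal to $0$ with probability $5/6$ and to each of $\pm1$ with probability $1/12$. Then for every real $y$,

$$
\mathbb P\Big(\Big|\sum_j\sigma_jf_j-y\Big|\le\epsilon\Big)\le\sqrt e\,\Big(\mathbb E\,e^{-|M\eta|^2/2\epsilon^2}\Big)^{1/q}.
$$

*Proof.* Let $\xi$ be a centered Gaussian of variance $\epsilon^{-2}$, and define

$$
\Psi(\xi)=\sum_j(1-\cos\xi f_j),\qquad Q=\mathbb E\,e^{-\Psi(\xi)/4}.
$$

We have $\mathbf 1_{|z|\le\epsilon}\le\sqrt e\,e^{-z^2/2\epsilon^2}=\sqrt e\,\mathbb E\,e^{i\xi z}$ and $|\cos(t/2)|\le e^{-(1-\cos t)/4}$. The probability is therefore at most $\sqrt e\,Q$.

The characteristic function of $\eta_j$ is $1-(1-\cos t)/6$, which is at least $e^{-(1-\cos t)/4}$. With independent copies $\xi_1,\dots,\xi_q$ of $\xi$, this gives

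$$
\mathbb E\,e^{-|M\eta|^2/2\epsilon^2}\ge\mathbb E\,e^{-\Phi/4},\qquad \Phi=\sum_j\Big(1-\cos\sum_s\xi_sM_{sj}\Big).
$$

Let $\mathbb E'$ denote expectation after reweighting each $\xi_s$ by $e^{-\Psi(\xi_s)/4}/Q$. By Jensen's inequality,

$$
\mathbb E\,e^{-\Phi/4}=Q^q\,\mathbb E'e^{[\sum_s\Psi(\xi_s)-\Phi]/4}\ge Q^q\,e^{[q\,\mathbb E'\Psi-\mathbb E'\Phi]/4}.
$$

The reweighted variables remain independent and symmetric. Put $b_{sj}=\mathbb E'\cos(\xi_sM_{sj})\in[-1,1]$. Then

$$
\mathbb E'\Phi=\sum_j\Big(1-\prod_sb_{sj}\Big)\le\sum_s\sum_j(1-b_{sj})\le q\,\mathbb E'\Psi .
$$

The first inequality iterates $1-ab\le(1-a)+(1-b)$. The second uses the distinctness of the indices in each row. Thus $\mathbb E\,e^{-|M\eta|^2/2\epsilon^2}\ge Q^q$. ∎

### C. Proof of the Proposition

First let all the $\sigma_j$ be independent fair bits. Conditioning on half filling will multiply probabilities by at most $L+1$.

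A rearrangement is a nonzero vector $u\in\{0,\pm1\}^L$ whose support $S$ has size $m\le2k$. Let $\mathcal E_u$ be the event that $\sigma+u\in\{0,1\}^L$ and $|D(\sigma+u)-D(\sigma)|\le\epsilon$. Every non-isolated configuration belongs to some $\mathcal E_u$.

Let $\varrho$ be the number of nonzero discrete Fourier coefficients of $u$. It equals the rank of the circulant matrix $\Gamma_{ij}=u_{j-i}$. The Vandermonde determinant gives two facts:

- (a) Any $\varrho$ consecutive rows of $\Gamma$ are linearly independent, and so are any $\varrho$ consecutive columns.
- (b) A sequence with at most $n$ Fourier modes that vanishes on $n$ consecutive sites is zero.

By (b), every window of $\varrho$ sites meets $S$. Hence $m\varrho\ge L$, which is the uncertainty principle of Ref. [16].

**One rearrangement.** The condition $\sigma+u\in\{0,1\}^L$ fixes $\sigma$ on $S$ and has probability $2^{-m}$. Given this condition,

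$$
D(\sigma+u)-D(\sigma)=\sum_{j\notin S}\sigma_jf_j+{\rm const},\qquad f_j=\sum_au_aw(j-a).
$$

Let $\Omega$ be the set of sites more than $20q$ away from $S$ along the ring. By Eq. (S1), its complement has at most $82qk\le J/2$ sites.

Apply Lemma 2 with $M_{sj}=f_{j-s}$ for $1\le s\le q$ and $j\in\Omega$. This is allowed because $j-s\notin S$. We have

$$
(M\eta)_s=\sum_i\zeta_iw(i-s),\qquad \zeta_i=\sum_{j\in\Omega}\Gamma_{ij}\eta_j .
$$

The $\zeta_i$ are integers of modulus at most $L$, and they vanish for $|i|\le20q$. By Lemma 1, either $|M\eta|\ge L^{-2q}$ or $\zeta_i=0$ for all $|i|\le J$.

Let $r$ be the rank of $\Gamma$ restricted to rows $|i|\le J$ and columns $j\in\Omega$. We claim that $r\ge\frac12\min(\varrho,J)$.

If $\varrho\ge J$, rows $1,\dots,J$ are independent by (a). Deleting at most $J/2$ columns leaves rank at least $J/2$.

If $\varrho<J$, these rows span the whole row space, so $r$ is the rank of the full columns indexed by $\Omega$. Since $|\Omega|\ge L/2$, some window of $\varrho$ consecutive columns contains at least $\varrho/2$ columns from $\Omega$. They are independent by (a), which proves the claim.

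Choose $r$ independent columns of the restricted matrix and fix all other entries of $\eta$. At most one choice of the remaining $r$ entries makes $\zeta$ vanish on $|i|\le J$. This event therefore has probability at most $(5/6)^r$, as in Odlyzko's argument [17]. Consequently

$$
\mathbb E\,e^{-|M\eta|^2/2\epsilon^2}\le(5/6)^r+\exp(-L^{2q}/2)\le2(5/6)^r .
$$

Lemma 2 now gives

$$
\mathbb P(\mathcal E_u)\le2^{1-m}\exp\Big[-\frac{\min(\varrho,J)}{12q}\Big].\tag{S3}
$$

**Rearrangements with $\varrho\ge J$.** There are at most $(2L+1)^{2k}\le L^{3k}$ of them. By Eqs. (S1) and (S3), each has probability at most $2L^{-6k}$. Their total contribution is at most $2L^{-3k}$.

**Rearrangements with $\varrho<J$.** These include periodic patterns. They have a weaker bound (S3), but they are fewer.

Fix $m$ and $\varrho$. The difference of two such vectors has at most $2\varrho$ Fourier modes. By (b), $u$ is therefore determined by its values on any $2\varrho$ consecutive sites. Some such window contains at most $2m\varrho/L$ points of $S$. Specifying that window and its contents bounds the number of vectors by

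$$
L(2L+1)^{2m\varrho/L}\le L^{4m\varrho/L}\le e^{\varrho/(24q)}.
$$

We used $m\varrho\ge L$ in the first step, and $m\le2k$ with Eq. (S1) in the second. These vectors contribute at most

$$
2^{1-m}e^{-\varrho/(24q)}\le2\exp\Big[-m\ln2-\frac L{24qm}\Big]\le2e^{-\frac13\sqrt{L/q}} .
$$

There are at most $L^2$ pairs $(m,\varrho)$, and $\sqrt{L/q}\ge L^{1/4}\ell^{-1/2}$. After conditioning on half filling, the non-isolated fraction is at most

$$
2(L+1)\Big[L^{-3k}+L^2e^{-\frac13\sqrt{L/q}}\Big]\le L^{-k}+e^{-L^{1/5}}.\qquad∎
$$

### D. Optimality of the isolation distance

Here let $k<L/2$ and $\epsilon>0$ be arbitrary. Group the half-filled configurations by their values outside a fixed set of $2k$ sites. There are at most $2^{L-2k}$ groups, and the members of each group are within distance $k$ of one another.

Since $0\le D\le w(1)L^2$, each group contains at most $1+w(1)L^2/\epsilon$ configurations isolated at resolution $\epsilon$. The isolated fraction is thus at most

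$$
(L+1)\,4^{-k}\,[1+w(1)L^2/\epsilon].
$$

Typical isolation at resolution $1/U$ therefore forces $k=O(\ln U+\ell)$. An error estimate of the form $U^{-O(k)}$ can then reach $2^{-L}$ only if $\ln U\gtrsim\sqrt L$.

## II. Localization in the strongly interacting regime

### A. Dressed Fock states and proof of Theorem 2

Choose

$$
q=\big\lfloor\min\{\ln U/(12\ell),\ \sqrt L\,\ell\}\big\rfloor .
$$

For $\ln U\ge\ell^5$ this satisfies Eq. (6), and $U\ge L^{12q}$.

Fix an isolated $\sigma$. Let $B$ be the set of configurations within distance $k$ of it, and write $E_x=UD(x)+\sum_iV_ix_i$. For every $x\in B\setminus\{\sigma\}$,

$$
|E_x-E_\sigma|\ge U^{3/4}-L\sqrt U\ge2L\sqrt U .
$$

Let $H_B$ be $H$ compressed to $B$. Since $\|H_{\rm hop}\|\le L$, Weyl's inequality shows that $H_B$ has exactly one eigenvalue $\tilde E$ within $L$ of $E_\sigma$, and that it is simple. Let $\phi$ be its normalized eigenvector, with $\langle\sigma|\phi\rangle\ge0$. Note that $|E_x-\tilde E|\ge L\sqrt U$ for $x\in B\setminus\{\sigma\}$.

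Let $P_j$ project onto the configurations of $B$ at distance at least $j$ from $\sigma$. For $1\le j\le k$, the eigenvalue equation gives

$$
L\sqrt U\,\|P_j\phi\|\le\|P_jH_{\rm hop}P_{j-1}\phi\|\le L\|P_{j-1}\phi\| .
$$

Hence $\|P_j\phi\|\le U^{-j/2}$. Only configurations at distance $k$ can hop out of $B$, so

$$
\|\phi-|\sigma\rangle\|\le\sqrt{2/U},\qquad \|(H-\tilde E)\phi\|\le LU^{-k/2}.\tag{S4}
$$

For $|t|\le U^{k/4}$, using $k\ge3$, we obtain

$$
\big\|e^{-i(H-\tilde E)t}|\sigma\rangle-|\sigma\rangle\big\|\le2\sqrt{2/U}+|t|LU^{-k/2}\le4/\sqrt U .
$$

The component of $e^{-iHt}|\sigma\rangle$ orthogonal to $|\sigma\rangle$ thus has squared norm at most $16/U$. For a sufficiently small $c(\kappa)$ we have $K\le k/4$. The Proposition bounds the fraction of exceptional states, and Theorem 2 follows. ∎

### B. Detuning and proof of Theorem 1

Under the hypotheses of Theorem 1, $q=\lfloor\sqrt L\,\ell\rfloor$ and $k-1\ge c_1\sqrt L/(200\ell^2)$. Since $C=1600/c_1$,

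$$
(k-1)\ln U\ge8L.\tag{S5}
$$

Isolation does not depend on the potential. For an isolated $\sigma$, the construction above therefore applies at every $\omega\in[-V,V]^L$.

Let $H_\perp$ be $H$ compressed to the orthogonal complement of $|\sigma\rangle$, and put $g=e^{-3L}$. We first prove a Wegner-type estimate [18]:

$$
\mathbb P\big({\rm dist}(\tilde E,{\rm spec}\,H_\perp)\le g\big)\le L\,2^Lg/V\le e^{-L}.\tag{S6}
$$

Raise $\omega_i$ by the same amount $h$ on all sites that are empty in $\sigma$. This adds $h\mathcal N$ to $H$, where $\mathcal N$ measures the distance from $\sigma$.

On the complement of $|\sigma\rangle$ we have $\mathcal N\ge1$. Every ordered eigenvalue of $H_\perp$ therefore increases at rate at least one. In contrast,

$$
\frac{d\tilde E}{dh}=\langle\phi|\mathcal N|\phi\rangle\le k\|P_1\phi\|^2\le\frac kU\le\frac12 .
$$

Each eigenvalue of $H_\perp$ is thus within $g$ of $\tilde E$ on a set of $h$ of length at most $4g$. On any one line, the event in Eq. (S6) occupies length at most $2^{L+2}g$.

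Each line enters the cube $[-V,V]^L$ through one of the $L/2$ faces $\omega_i=-V$ with $\sigma_i=0$. The coordinates (entry point, $h$) have unit Jacobian. Integrating over these faces bounds the probability by $(L/2)\,2^{L+2}g/(2V)$, which proves Eq. (S6).

Outside this event, Cauchy interlacing shows that $H$ has at most one eigenvalue in $[\tilde E-g,\tilde E+g]$, counting multiplicity. Let $\Pi$ be the spectral projector of this interval. Equations (S4) and (S5) give

$$
\|(1-\Pi)\phi\|\le LU^{-k/2}/g\le U^{-1/2},\qquad \|(1-\Pi)|\sigma\rangle\|\le3U^{-1/2}.
$$

So $\Pi$ has rank one, and its eigenvector $\psi_\sigma$ satisfies $|\langle\sigma|\psi_\sigma\rangle|^2\ge1-9/U$. This overlap exceeds $1/2$, so different configurations give different eigenvectors.

The expected fraction of eigenstates obtained in this way is at least

$$
1-L^{-k}-e^{-L^{1/5}}-e^{-L}\ge1-2e^{-L^{1/5}} .
$$

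Each of them has $|\langle Z_i\rangle|\ge1-18/U$ at every site, and hence IPR at least $1-36/U$. The remaining eigenstates have nonnegative IPR. This proves Eq. (4). ∎

## III. Upper bounds on the mean IPR

Let $A$ be any operator on the half-filled sector. The commutator $[H,A]$ has zero diagonal in an eigenbasis of $H$. Applying Cauchy–Schwarz to the off-diagonal part of $Z_i$, and using $Z_i^2=1$, gives

$$
\Big|\frac1d\,{\rm Tr}\big([Z_i,H]A\big)\Big|^2\le\Big(1-\frac1d\sum_\lambda\langle Z_i\rangle_\lambda^2\Big)\,\|[H,A]\|^2 .\tag{S7}
$$

Put $X_{ij}=c_i^\dagger c_j-c_j^\dagger c_i$. Then $[Z_i,H]=2X_{i,i+1}+2X_{i,i-1}$, and $-X_{i,i+1}^2$ projects onto $n_i\ne n_{i+1}$.

Take $A=X_{i,i+1}F$, where $F$ is a projector depending only on $n_{i-1}$ and $n_{i+2}$. The term $X_{i,i-1}$ does not contribute to the trace. The normalized trace in Eq. (S7) therefore has modulus $2\,\mathbb P(n_i\ne n_{i+1},\,F=1)$, with the probability taken over uniform half-filled configurations.

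**LR interaction.** Choose $F=1$. The normalized trace has modulus at least one.

Three hopping terms overlap $A$, and together they contribute at most $6$ to $\|[H,A]\|$. The potential contributes at most $2V_*$.

A hop changes $D$ by a sum of distinct terms $w(r)-w(r+1)$, $1\le r\le L-2$, up to an overall sign. The positive terms total at most $w(1)$, and so do the negative terms in absolute value. The interaction thus contributes at most $Uw(1)\le(\pi/2)^\kappa U$.

**SR interaction.** Let $F$ project onto $n_{i-1}=n_{i+2}$. The allowed hop conserves $D$, so $[D,A]=0$. Five hopping terms overlap $A$, giving $\|[H,A]\|\le10+2V_*$. For $L\ge8$,

$$
\mathbb P(n_i\ne n_{i+1},\,F=1)=\frac L{2(L-1)}\cdot\frac{L/2-2}{L-3}\ge\frac15 .
$$

Inserting these estimates in Eq. (S7) and averaging over $i$ gives both bounds in Eq. (7). ∎
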